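# Closed-form scattering of mesons at finite fermion mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meson collisions in the $(1+1)$-dimensional $\mathbb Z_2$ lattice gauge theory are a standard target for quantum simulators. Surace and Lerose expressed their amplitudes, at infinite fermion mass, through an infinite linear system that has to be solved numerically. Here we obtain the amplitudes in closed form for every fermion mass in the confining phase, in the limit of small string tension $\tau$. A collision multiplies the wavefunction by a phase proportional to the product of the two string lengths. We prove this for the real-time evolution of wavepackets under the full Hamiltonian, pair creation included, with an error bound in norm. For light mesons the inelastic probability scales as $\tau^{2/3}$, and it is shared in the universal proportion $5:5:1$ between events that change the first meson, the second, or both. For quantum numbers of order $\tau^{-1/4}$ it is of order one, and all channels are functions of a single scaling variable. At infinite mass we show that the light-meson formulas also hold for the asymptotic S-matrix.

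## 1. Introduction

Real-time collisions of composite particles are hard to compute, which makes them a natural task for quantum simulators. Surace and Lerose [1] proposed to study them in a $\mathbb Z_2$ lattice gauge theory (LGT) equivalent to the Ising chain in a tilted field. Protocols for preparation and detection have since been refined [2,3], and collisions in LGTs have been run on quantum hardware [4].

Analytical benchmarks remain scarce. The solution of Ref. [1] holds at any coupling, but it assumes infinite fermion mass and ends in a numerical truncation. For strong confinement, Karpov *et al.* [5] derived a second-order effective Hamiltonian. Otherwise, collisions at finite mass have mainly been studied with tensor networks [2,6,7]. In Ising field theory, amplitudes are known near the high-temperature free-fermion point and the $E_8$ point [7,8], and numerically in between [7,9]. For weak confinement, the analytical results we know of concern single mesons [10–12].

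In this work we solve the two-meson problem for weak confinement, with no expansion in the inverse mass. The amplitudes are matrix elements of an explicit unitary operator, Eq. (8), and Eq. (10) bounds the error for the full many-body evolution.

The physical idea is Glauber's eikonal approximation [13], familiar from dipole–dipole scattering in QCD [14]. Rigorous high-velocity estimates in potential scattering are due to Enss and Weder [15]. Our contribution is to evaluate the resulting amplitudes for confined kinks and to prove that they become exact in a theory that does not conserve particle number.

Section 2 defines the model and the meson wavepackets. Section 3 states the result and derives the cross sections, and Sec. 4 draws consequences for experiments. The proofs are in the appendices: Appendix A reduces the LGT to four kinks, Appendix B solves the four-kink problem, Appendix C treats light and heavy mesons, and Appendix D takes the infinite-time limit at large mass.

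## 2. Confinement and mesons

We consider the Hamiltonian of Ref. [1],

$$
H=m\sum_j c_j^\dagger c_j+\frac\tau2\sum_b\sigma^z_b+w\sum_j(c_j^\dagger-c_j)\,\sigma^x_{j+1/2}\,(c_{j+1}+c_{j+1}^\dagger),\tag{1}
$$

with $m>2w>0$ and $\tau>0$. Fermions live on the sites $|j|\le L$, and $b$ runs over the $2L$ bonds between them. The two outer bonds are frozen to $\sigma^z=-1$.

The Gauss law $\sigma^z_{j-1/2}\sigma^z_{j+1/2}=1-2c_j^\dagger c_j$ gives $\sigma^z_b=-\mu_b$, where $\mu_b=\prod_{j<b}(1-2c_j^\dagger c_j)$. We eliminate the gauge field and substitute $c_j\to(-1)^jc_j$. Up to a constant,

$$
H=\sum_{i,j}\Omega_{ij}\,\eta_i^\dagger\eta_j-\frac\tau2\sum_b\mu_b .\tag{2}
$$

Here $\eta_j^\dagger$ creates a Bogoliubov fermion, or *kink*, localized near site $j$ (see Appendix A). We denote the kink vacuum by $|0\rangle$. In the bulk, the dispersion relation and the vacuum value of $\mu_b$ are [16,17]

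$$
\omega(k)=\sqrt{m^2+4w^2-4mw\cos k},\qquad \bar\sigma=(1-4w^2/m^2)^{1/8}.
$$

At small $\tau$, two kinks attract with the force $f=\bar\sigma\tau$ and bind into the mesons of McCoy and Wu [10,11]. As in Ref. [1], $k$ denotes the momentum per constituent. We take $|k|<k_c=\arccos(2w/m)$, which is the range where $\omega''(k)>0$. It covers all meson momenta as $m\to\infty$, and all finite momenta in the continuum limit.

Let $-a_\ell$ be the $\ell$-th zero of the Airy function. The internal wavefunction and the energy of the $\ell$-th meson are

$$
\phi_\ell(r)=\frac{\operatorname{sgn}r}{\sqrt{2\lambda}}\,u_\ell\!\left(\frac{|r|}{\lambda}\right),\qquad u_\ell(x)=\frac{\mathrm{Ai}(x-a_\ell)}{\mathrm{Ai}'(-a_\ell)},\qquad \mathcal E_\ell=2\omega(k)+f\lambda a_\ell ,\tag{3}
$$

with $\lambda=[\omega''(k)/f]^{1/3}$. The $u_\ell$ form an orthonormal basis of $L^2(0,\infty)$.

We collide two mesons with momenta $k_1>k_2$. Their velocities are $v_i=\omega'(k_i)$, and $v=v_1-v_2>0$. The first has centre $X_1=(j_1+j_2)/2$ and relative coordinate $r_1=j_2-j_1$. The coordinates $X_2,r_2$ of the second are built likewise from $j_3,j_4$. For $\boldsymbol\ell=(\ell_1,\ell_2)$, freely moving wavepackets of width $W$ are described by

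$$
\Phi_{\boldsymbol\ell}(t)=\prod_{i=1,2}e^{2ik_iX_i-i\mathcal E_{\ell_i}t}\,G_i(X_i,t)\,\phi_{\ell_i}(r_i),\qquad G_i=\frac{e^{-(X_i-v_it)^2/2W^2z_i}}{(\pi W^2)^{1/4}\sqrt{z_i}},\tag{4}
$$

where $z_i=1+i\omega''(k_i)t/2W^2$, and Eq. (3) is evaluated at $k_i$, with length scale $\lambda_i$. A function $\Psi$ on $\mathbb Z^4$ defines the state of the LGT

$$
J\Psi=\frac12\sum_{|j_a|\le L}\Psi(\vec j)\,\eta^\dagger_{j_1}\eta^\dagger_{j_2}\eta^\dagger_{j_3}\eta^\dagger_{j_4}|0\rangle .\tag{5}
$$

## 3. Scattering amplitudes

Let $I_1$ be the interval with endpoints $j_1,j_2$, and $I_2$ the one with endpoints $j_3,j_4$. Two $\mathbb Z_2$ strings cancel where they overlap. For any ordering of the four kinks, the excited string therefore has length $|r_1|+|r_2|-2|I_1\cap I_2|$. This suggests the four-kink Hamiltonian

$$
h=h_{\rm free}-2f\,|I_1\cap I_2|,\qquad h_{\rm free}=\sum_{a=1}^4\omega(\hat p_a)+f(|r_1|+|r_2|).\tag{6}
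$$

The total potential is symmetric in all four positions. We may thus work on all of $\mathbb Z^4$ and leave Pauli exclusion to the map $J$. This removes the boundary condition that generates the infinite linear system of Ref. [1].

At small $\tau$ the mesons cross much faster than they vibrate. Two rigid intervals crossing at speed $v$ have $\int dt\,|I_1\cap I_2|=|r_1r_2|/v$. One therefore expects the wavefunction to acquire the phase

$$
\chi=\frac{2f\,|r_1r_2|}{v}.\tag{7}
$$

In the meson basis this corresponds to

$$
\boxed{\,S_{\boldsymbol\ell'\boldsymbol\ell}=\int_0^\infty\!\!\int_0^\infty dx\,dy\;u_{\ell_1'}(x)u_{\ell_1}(x)\,u_{\ell_2'}(y)u_{\ell_2}(y)\,e^{i\gamma xy},\qquad \gamma=\frac{2f\lambda_1\lambda_2}{v}\,}\tag{8}
$$

with $\gamma\propto\tau^{1/3}$. We prove that this picture is asymptotically exact. Throughout, constants may depend on $m,w,k_1,k_2$, which are held fixed.

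**Main result.** *Let $m>2w>0$ and $-k_c<k_2<k_1<k_c$. Let $\ell_*$ be the largest of $\ell_1,\ell_2,\ell_1',\ell_2'$, and let $\rho=a_{\ell_*}\max(\lambda_1,\lambda_2)$ be the corresponding meson size. Assume that $\tau$ is small enough and that*

$$
\rho\le W,\qquad W\ln(1/\tau)\le T\le\tau^{-2/3},\qquad L\ge8wT.\tag{9}
$$

*Then, with a state-independent real number $E_0$,*

$$
\big\|e^{-2iT(H-E_0)}J\Phi_{\boldsymbol\ell}(-T)-Je^{i\chi}\Phi_{\boldsymbol\ell}(T)\big\|\le C\delta,\qquad \delta=(\tau\rho)^{3/2}T+\tau T\sqrt{L\ln L}.\tag{10}
$$

*The overlap of the evolved state with $J\Phi_{\boldsymbol\ell'}(T)$ is $e^{i\Delta\mathcal E\,T}S_{\boldsymbol\ell'\boldsymbol\ell}+O(\delta)$, where $\Delta\mathcal E=\sum_i(\mathcal E_{\ell_i'}-\mathcal E_{\ell_i})$. The constants do not depend on the quantum numbers, $W$, $T$ or $L$.*

The second term of $\delta$ bounds everything that Eq. (6) omits, including pair creation (Appendix A). The first bounds the corrections to rigid crossing (Appendix B).

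We now choose the smallest $W,T,L$ allowed by Eq. (9). Since $a_\ell$ grows as $\ell^{2/3}$,

$$
\delta=O\!\left[\big(\tau^{1/2}\ell_*+\tau^{2/3}\ell_*^{5/3}\big)\ln^2(1/\tau)\right].\tag{11}
$$

This tends to zero for $\ell_*\le\tau^{-\beta}$ with any $\beta<2/5$. We call $P_{\boldsymbol\ell'}$ the probability of finding the system in the state $J\Phi_{\boldsymbol\ell'}(T)$, and set $P_{\rm inel}=1-P_{\boldsymbol\ell}$. The next two limits are derived in Appendix C.

*Light mesons —* The matrix elements of $x$ and $x^2$ in the basis $u_\ell$ are known [18]:

$$
x_{\ell\ell}=\frac23a_\ell,\qquad x_{\ell'\ell}=-\frac{2}{(a_\ell-a_{\ell'})^2}\quad(\ell'\ne\ell),\qquad (x^2)_{\ell\ell}=\frac8{15}a_\ell^2 .\tag{12}
$$

For fixed quantum numbers and $\boldsymbol\ell'\ne\boldsymbol\ell$, we obtain

$$
P_{\boldsymbol\ell'}\simeq\gamma^2\,x_{\ell_1'\ell_1}^2\,x_{\ell_2'\ell_2}^2,\qquad P_{\rm inel}\simeq\frac{176}{2025}\,\gamma^2a_{\ell_1}^2a_{\ell_2}^2,\tag{13}
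$$

with relative error $O(\tau^{1/6}\ln^2(1/\tau))$.

By Eq. (12), $\sum_{\ell'\ne\ell}x_{\ell'\ell}^2=\frac4{45}a_\ell^2$. The channels in which only the first meson changes, only the second changes, or both change therefore contribute $80$, $80$ and $16$ to the numerator $176$. They exhaust $P_{\rm inel}$ at leading order. Their proportion $5:5:1$ is independent of the mass, the momenta and the incoming species.

*Heavy mesons —* Let $\ell_1$ and $\ell_2$ both grow as $\tau^{-1/4}$, so that $\gamma a_{\ell_1}a_{\ell_2}\to g$. For all fixed integers $n_1,n_2$,

$$
P_{\ell_1+n_1,\,\ell_2+n_2}\to\left|\int_0^1\!\!\int_0^1dy_1\,dy_2\,\cos(\pi n_1y_1)\cos(\pi n_2y_2)\,e^{ig(1-y_1^2)(1-y_2^2)}\right|^2 .\tag{14}
$$

These limits sum to one by Parseval's identity. The elastic probability is $|{}_2F_2(1,1;\tfrac32,\tfrac32;ig)|^2$, which equals one at $g=0$ and vanishes as $g\to\infty$. Equation (14) thus describes the whole crossover from transparent to completely inelastic collisions.

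*Large fermion mass —* In the model of Ref. [1] one has $\omega=-2w\cos k$ up to a constant and $f=\tau$, so

$$
\gamma=\frac{(4\tau\cos k_1\cos k_2/w)^{1/3}}{\sin k_1-\sin k_2}.\tag{15}
$$

Appendix D shows that Eq. (13) then holds, with relative error $o(1)$, for wavepackets of exact mesons evolved from $t=-\infty$ to $t=+\infty$.

Reference [1] lists the outgoing mesons from left to right, so our channel $(\ell_1',\ell_2')$ is called $(\ell_2',\ell_1')$ there. Its reflected channel, for $\ell_1\neq\ell_2$, has probability $16\gamma^2/(a_{\ell_1}-a_{\ell_2})^8$ at leading order. Its example $(1,3)\to(2,2)$ has probability $16\gamma^2/[(a_2-a_1)(a_3-a_2)]^4$.

*Continuum limit —* As $m\searrow2w$, the kinks become relativistic particles of mass $m_0=m-2w$. With the speed of light set to one, a meson of rapidity $\vartheta_i$ has $v_i=\tanh\vartheta_i$ and $\lambda_i=(m_0f)^{-1/3}/\cosh\vartheta_i$. Hence

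$$
\gamma=\frac{2\,(f/m_0^2)^{1/3}}{\sinh(\vartheta_1-\vartheta_2)}.\tag{16}
$$

The result is Lorentz invariant, which is an independent check of Eq. (8). Here $\tau\to0$ is taken first, because our constants are not uniform as $m\searrow2w$.

## 4. Quantum simulation

The result bears on the three stages of a simulation.

*i) Evolution.* A collision of light mesons requires a chain length and a time of order $\tau^{-1/3}\ln(1/\tau)$. Inelastic probabilities of order one require $\tau^{-1/2}\ln(1/\tau)$. No separation of scales between $m$ and $w$ is needed.

*ii) Preparation.* The states (5) are obtained from superpositions of bare domain walls by the free-fermion unitary that maps $c_j$ to $\eta_j$. This unitary does not depend on $\tau$. The interacting vacuum need not be prepared, since Eq. (10) already includes the resulting error.

*iii) Detection.* The phase (7) leaves the distribution of kink positions unchanged, up to $O(\delta)$. A measurement of string lengths just after the collision therefore misses the inelastic events, even when they dominate. One can instead run the preparation of $J\Phi_{\boldsymbol\ell'}(T)$ backwards and record the return probability, which is $P_{\boldsymbol\ell'}$.

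## 5. Outlook

Equation (8) gives the meson scattering amplitudes of the weakly confining $\mathbb Z_2$-LGT at any fermion mass. Three limitations remain.

First, the result is asymptotic in $\tau$ and we have not evaluated the constants. At $w/\tau\approx1$ and large mass, the method of Ref. [1] is still the appropriate one.

Second, at finite mass we follow the mesons until they are well separated, but for less than an internal period, and we identify the channels with the Airy states (3). The infinite-time limit is proved only for light mesons at $m=\infty$.

Third, we do not cover momenta $|k|\ge k_c$, or relative velocities that vanish with $\tau$. At $v\sim\tau^{1/3}$ the crossing time and the internal period are comparable, and the four-body problem has to be solved in full.

## Appendix A. Reduction to four kinks

Let $\tilde\mu_b=\prod_{j<b}(1-2\eta_j^\dagger\eta_j)$. We show that, for large $L$, every normalized four-kink state $\psi$ satisfies

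$$
\Big\|\sum_b(\mu_b-\bar\sigma\tilde\mu_b)\,\psi\Big\|\le C\sqrt{L\ln L}.\tag{A1}
$$

*Kink operators —* Following Ref. [16], set $A_j=c_j^\dagger+c_j$ and $B_j=c_j^\dagger-c_j$. Up to a constant, the $\tau=0$ Hamiltonian is $\frac12\sum_{ij}B_iM_{ij}A_j$, with $M_{ij}=m\delta_{ij}-2w\delta_{i+1,j}$. Write $M=\Omega O$, where $\Omega=(MM^T)^{1/2}$ and $O$ is orthogonal. The operators

$$
A_j'=\sum_lO_{jl}A_l,\qquad \eta_j=\tfrac12(A_j'-B_j)
$$

then give Eq. (2).

The singular values of $M$ lie in $[m-2w,m+2w]$. The gap therefore stays open as $w\to0$, so $|0\rangle$ has even fermion parity, as the boundary conditions require.

The matrix $MM^T$ is tridiagonal. Apart from one corner entry, it is Toeplitz with symbol $\omega^2$. On its spectrum, $z^{\pm1/2}$ can be approximated by polynomials of degree $n$ with error $Ce^{-\kappa n}$, for some $\kappa>0$. Hence the $(i,j)$ entries of $\Omega$ and $O=\Omega^{-1}M$ are bounded by $Ce^{-\kappa|i-j|}$. They differ from their infinite-chain values by at most $Ce^{-\kappa(L-|i|)}$.

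*Locality —* Consider the even unitary $R_b=\tilde\mu_b\mu_b$. Conjugation by $\mu_b$ reverses the signs of $A_j,B_j$ for $j<b$. Conjugation by $\tilde\mu_b$ does the same to $A'_j,B_j$. The decay of $O$ then gives

$$
[R_b,B_j]=0,\qquad \|[R_b,A_j']\|\le Ce^{-\kappa|j-b|}.
$$

Call the $2d$ sites with $|j-b|<d$ the *window* of $b$. We choose an integer $d=O(\ln L)$ such that $d^2e^{-\kappa d}\le L^{-2}$.

We localize $R_b$ by averaging, as in Ref. [19]. For each Majorana operator $\xi\in\{A'_j,iB_j\}$ outside the window, apply the contraction $Y\mapsto(Y+\xi Y\xi)/2$. The result $R_b^d$ is even and commutes with all these $\xi$, so it involves only kink operators in the window. Moreover, $\|R_b^d\|\le1$ and $\|R_b-R_b^d\|\le Ce^{-\kappa d}$.

Let $s_b=\langle0|\mu_b|0\rangle=\langle0|R_b|0\rangle$, and define $D_b=\tilde\mu_b\big(R_b^d-\langle0|R_b^d|0\rangle\big)$. Then

$$
\mu_b-s_b\tilde\mu_b=D_b+O(L^{-2}),\qquad\|D_b\|\le2.\tag{A2}
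$$

*Sum over bonds —* Let $\Pi_b$ project on states with no kinks in the window of $b$. By construction, $\Pi_bD_b\Pi_b=0$. Also, $[\Pi_b,D_{b'}]=0$ for $|b-b'|\ge2d$.

Put $q_b=\|(1-\Pi_b)\psi\|$. Each of the four kinks lies in at most $2d$ windows, so $\sum_bq_b^2\le8d$ and $(\sum_bq_b)^2\le16dL$. This gives

$$
\Big\|\sum_bD_b(1-\Pi_b)\psi\Big\|\le 2\sum_bq_b\le8\sqrt{dL}.
$$

The remaining vectors $\psi_b=D_b\Pi_b\psi$ obey $\psi_b=(1-\Pi_b)\psi_b$. For $|b-b'|\ge2d$ we can exchange the two commuting projectors, which yields

$$
|\langle\psi_b,\psi_{b'}\rangle|=|\langle(1-\Pi_{b'})\psi_b,(1-\Pi_b)\psi_{b'}\rangle|\le4q_bq_{b'} .
$$

There are at most $8dL$ other pairs, and each contributes at most $4$. Thus $\|\sum_b\psi_b\|^2\le96dL$, and

$$
\Big\|\sum_bD_b\psi\Big\|\le C\sqrt{dL}.\tag{A3}
$$

*Vacuum value —* Take bonds $b<b'$ at distance at least $d$ from the ends, with $2d\le n=b'-b\le4d$. We compute $\langle0|\mu_b\mu_{b'}|0\rangle$ in two ways.

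First, it equals $\langle0|R_b^\dagger\tilde\mu_b\tilde\mu_{b'}R_{b'}|0\rangle$. The states $R_b^d|0\rangle$ and $R_{b'}^d|0\rangle$ contain kinks only in disjoint windows, so only their vacuum components overlap. The result is $s_bs_{b'}+O(L^{-2})$.

Second, by Wick's theorem it is the determinant of the $n\times n$ block of $O$ between $b$ and $b'$ [16]. On the infinite chain this determinant converges exponentially in $n$ to $\bar\sigma^2$ [17]. We take $\kappa$ smaller than this rate. The finite-chain and infinite-chain blocks are contractions, so their determinants differ by at most $Cn^2e^{-\kappa d}$.

Therefore $s_bs_{b'}=\bar\sigma^2+O(L^{-2})$. Applying this to the three pairs among three equally spaced bonds gives $s_b^2=\bar\sigma^2+O(L^{-2})$. The estimates are uniform as $w$ is lowered to zero, where $s_b=1$, so $s_b>0$ by continuity.

Including the bonds near the ends, $\sum_b|s_b-\bar\sigma|\le Cd$. Together with Eqs. (A2) and (A3), this proves Eq. (A1).

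## Appendix B. Solution of the four-kink problem

Let $p=(f\rho)^{1/2}$, the scale of the internal momenta. Equation (9) and $\rho\ge c\tau^{-1/3}$ imply

$$
p\le1,\qquad W^{-1}\le\rho^{-1}\le Cp,\qquad f\le Cp^3 .
$$

We define the phase accumulated up to a given configuration by

$$
\theta(\vec j)=\frac{2f}{v}\,\mathrm{Area}\{(x,x')\in I_1\times I_2:\ x>x'\}.
$$

It vanishes when $I_1$ lies to the left of $I_2$, and it equals $\chi$ when $I_1$ lies to the right. We first prove that, for all $t$,

$$
\big\|(i\partial_t-h)\,e^{i\theta}\Phi_{\boldsymbol\ell}(t)\big\|\le Cp^3.\tag{B1}
$$

*Properties of the phase —* With $Q(z)=\max(z,0)^2/2$, the area equals

$$
\operatorname{sgn}(r_1r_2)\,[\,Q(j_2-j_3)-Q(j_1-j_3)-Q(j_2-j_4)+Q(j_1-j_4)\,].
$$

As a function of real $j_1$ or $j_2$, $\theta$ has Lipschitz constant $2f|r_2|/v$. Away from $r_1=0$, its derivative has Lipschitz constant $2f/v$. The same holds for $j_3,j_4$ with $r_1\leftrightarrow r_2$.

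Translating $I_1$ relative to $I_2$ changes the area at the rate $|I_1\cap I_2|$. For $r_1r_2\neq0$, therefore,

$$
[\,v_1(\partial_1+\partial_2)+v_2(\partial_3+\partial_4)\,]\,\theta=2f\,|I_1\cap I_2| .\tag{B2}
$$

Where $r_1r_2=0$, the wavefunction vanishes and we set $\partial_a\theta=0$.

*Properties of the wavepackets —* The Gaussians satisfy $\|\partial_X^\alpha G_i\|_{L^2}\le CW^{-\alpha}$ at all times. The decay of the Airy function gives

$$
|\phi_\ell(r)|\le C\lambda^{-1/2}e^{-c(|r|/\lambda)^{3/2}}\qquad(|r|\ge2\lambda a_\ell).\tag{B3}
$$

Since $u_\ell(0)=u_\ell''(0)=0$, the odd function $\phi_\ell$ is $C^3$ and has a square-integrable fourth derivative. We have $\|u_\ell'\|^2\le a_\ell$ and $u_\ell''''=2u_\ell'+(x-a_\ell)^2u_\ell$, so $\|u_\ell''''\|\le Ca_\ell^2$. By interpolation, $\|\partial_r^\alpha\phi_\ell\|_{L^2}\le Cp^\alpha$ for $\alpha\le4$.

To pass to lattice sums, we apply the Sobolev inequality on unit intervals. For any offset $y$ and any $n\ge1$, it gives

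$$
\sum_{l\in\mathbb Z+y}\ \sup_{|x-l|\le n}|g(x)|^2\le Cn\big(\|g\|_{L^2}^2+\|g'\|_{L^2}^2\big).
$$

Write $\Phi_{\boldsymbol\ell}=e^{2i(k_1X_1+k_2X_2)}F$. Let $F_n^{(\alpha)}(\vec j)$ be the largest modulus of the derivatives of $F$ of order $\alpha$ in $(X_1,r_1)$, when these two variables are moved by at most $|n|$. Since $F$ is a product of functions of one variable, the preceding bounds give, for $n\ne0$,

$$
\big\||r_2|^\beta F_n^{(\alpha)}\big\|\le C|n|\,p^\alpha\rho^\beta\qquad(\alpha\le3,\ \beta\le2).\tag{B4}
$$

The same holds with the two mesons exchanged.

*Residual —* Write $\omega(k)=\sum_nt_ne^{ikn}$, where $t_n$ decays exponentially. For a kink $a$ belonging to meson $i$, the kinetic term acts on $F$ as $\sum_nt_ne^{ik_in}F(\vec j+n\hat e_a)$.

Taylor expansion to second order turns this into $(\omega-i\omega'\partial_a-\frac12\omega''\partial_a^2)F$. For the two kinks of one meson, the sum of these operators is

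$$
2\omega-iv_i\partial_X-\tfrac14\omega''\partial_X^2-\omega''\partial_r^2 .
$$

With the potential $f|r|$, this is the Hamiltonian that Eqs. (3) and (4) solve exactly. The Taylor remainder is at most $C|n|^3F_n^{(3)}$, so Eq. (B4) gives

$$
\|(i\partial_t-h_{\rm free})\Phi_{\boldsymbol\ell}\|\le Cp^3.\tag{B5}
$$

With $\Delta\theta=\theta(\vec j+n\hat e_a)-\theta(\vec j)$, we have the identity

$$
e^{-i\theta}(i\partial_t-h)e^{i\theta}\Phi_{\boldsymbol\ell}=(i\partial_t-h_{\rm free})\Phi_{\boldsymbol\ell}+2f|I_1\cap I_2|\,\Phi_{\boldsymbol\ell}-\sum_{a,n}t_n(e^{i\Delta\theta}-1)\,\Phi_{\boldsymbol\ell}(\vec j+n\hat e_a).
$$

In the last sum, substitute

$$
(e^{i\Delta\theta}-1)F(\vec j+n\hat e_a)=in(\partial_a\theta)F(\vec j)+Y_{a,n}.
$$

Because $\sum_nin\,t_ne^{ikn}=\omega'(k)$, the first piece cancels the overlap term by Eq. (B2). The remainder is

$$
Y_{a,n}=(e^{i\Delta\theta}-1)\big[F(\vec j+n\hat e_a)-F(\vec j)\big]+(e^{i\Delta\theta}-1-i\Delta\theta)F+i(\Delta\theta-n\partial_a\theta)F .
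$$

We bound it for $a=1,2$; the cases $a=3,4$ are symmetric.

- The first term is at most $Cn^2f|r_2|F_n^{(1)}$.
- The second is at most $Cn^2f^2r_2^2|F|$.
- If $|r_1|>|n|$, the step does not cross $r_1=0$, and the third is at most $Cn^2f|F|$.
- If $|r_1|\le|n|$, the vanishing of $F$ at $r_1=0$ gives $|F|\le|n|F_n^{(1)}$. The third term is then at most $Cn^2f|r_2|F_n^{(1)}$.

By Eq. (B4), $\|Y_{a,n}\|\le C|n|^3(f\rho p+f^2\rho^2+f)\le C|n|^3p^3$. Summing with the weights $|t_n|$ proves Eq. (B1).

*Proof of Eq. (10) —* For $|t|\le T$, the packets have width $O(W)$, because $T\le CW^2$. Consider the region where some $|X_i-v_it|$ or $|r_i|$ exceeds a fixed multiple of $T$. By Eqs. (9) and (B3), its weight is smaller than any power of $\tau$. We write $O(\tau^\infty)$ for such errors.

Up to these errors, two facts hold:

- All kinks stay in $|j|\le L/2$, since $|v_i|\le2w$.
- The intervals are disjoint at $t=\mp T$, with $\theta=0$ at $-T$ and $\theta=\chi$ at $T$.

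Let $\Psi=e^{i\theta}\Phi_{\boldsymbol\ell}$. The map $J$ has norm at most $\sqrt6$. Equations (2) and (A1) give, for a constant $E_0$,

$$
(H-E_0)J\Psi=\Big[\sum_{i,j}\Omega_{ij}\eta_i^\dagger\eta_j+f\sum_b\frac{1-\tilde\mu_b}2\Big]J\Psi+O\big(\tau\sqrt{L\ln L}\big).
$$

The second sum counts the bonds with an odd number of kinks on their left, so it reproduces the potential in Eq. (6). Far from the ends, $\Omega$ can be replaced by $\omega(\hat p)$ with exponentially small error. The first term on the right is therefore $Jh\Psi+O(\tau^\infty)$.

With Eq. (B1), we obtain

$$
\|(i\partial_t-H+E_0)J\Psi\|\le C\big(p^3+\tau\sqrt{L\ln L}\big).
$$

Duhamel's formula on $[-T,T]$ yields Eq. (10).

*Overlaps —* The map $J$ is isometric on functions that are antisymmetric in each pair and supported where $I_1$ lies to the right of $I_2$. It therefore suffices to evaluate $\langle\Phi_{\boldsymbol\ell'}(T),e^{i\chi}\Phi_{\boldsymbol\ell}(T)\rangle$.

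The sums of $|G_i|^2$ over $X_i$ equal $1+O(\tau^\infty)$ by Poisson summation. For the sums over $r_1$ and $r_2$, we apply in turn the trapezoidal bound

$$
\Big|\sum_{r\ge1}g(r)-\int_0^\infty g\Big|\le\frac18\int_0^\infty|g''|,\qquad g(0)=0.\tag{B6}
$$

A derivative costs a factor $O(p)$ when it acts on $\phi$, and $O(f\rho)=O(p^2)$ when it acts on $e^{i\chi}$. The overlap is thus $e^{i\Delta\mathcal ET}S_{\boldsymbol\ell'\boldsymbol\ell}+O(p^2)$. Likewise, $\|J\Phi_{\boldsymbol\ell}(\pm T)\|=1+O(p^2)$. Since $p^2\le Cp^3T\le C\delta$, the main result follows.

## Appendix C. Light and heavy mesons

For fixed quantum numbers, expanding Eq. (8) gives

$$
S_{\boldsymbol\ell'\boldsymbol\ell}=\delta_{\boldsymbol\ell'\boldsymbol\ell}+i\gamma\,x_{\ell_1'\ell_1}x_{\ell_2'\ell_2}+O(\gamma^2).
$$

Together with Eq. (11), this proves the first formula in Eq. (13).

For the second, note that $\sqrt{P_{\rm inel}}$ is the norm of the part of the final state orthogonal to $J\Phi_{\boldsymbol\ell}(T)$. Use Eq. (10) and expand $e^{i\chi}$ to first order. Up to $O(\delta+\gamma^2)$, this norm is the standard deviation of $\chi$ in $\Phi_{\boldsymbol\ell}$.

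By Eq. (B6), the moments of $\chi$ equal their continuum values up to a relative error $O(p^2)$. At leading order the variance is therefore

$$
\gamma^2a_{\ell_1}^2a_{\ell_2}^2\left[\left(\frac8{15}\right)^2-\left(\frac23\right)^4\right]=\frac{176}{2025}\,\gamma^2a_{\ell_1}^2a_{\ell_2}^2 .
$$

For heavy mesons we use the standard asymptotic formulas [20]

$$
\mathrm{Ai}(-z)=\frac{\sin(\frac23z^{3/2}+\frac\pi4)+o(1)}{\sqrt\pi\,z^{1/4}},\qquad \mathrm{Ai}'(-a_\ell)\sim\frac{(-1)^{\ell-1}a_\ell^{1/4}}{\sqrt\pi},\qquad a_{\ell+n}-a_\ell\sim\frac{\pi n}{\sqrt{a_\ell}} .
$$

Put $x=a_\ell(1-y^2)$. Uniformly for $\epsilon\le y\le1$,

$$
u_\ell\,u_{\ell+n}\,|dx|=(-1)^n\Big[\cos\pi ny+\sin\big(\tfrac43a_\ell^{3/2}y^3+\pi ny\big)+o(1)\Big]dy .
$$

The oscillating term drops out of Eq. (8) by the Riemann–Lebesgue lemma. The case $n=0$ shows that the omitted region $x>a_\ell(1-\epsilon^2)$ has limiting weight $\epsilon$. By the Cauchy–Schwarz inequality, its contribution vanishes as $\epsilon\to0$. Since $\delta=O(\tau^{1/4}\ln^2(1/\tau))$ in this regime, Eq. (14) follows.

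For $n_1=n_2=0$, expanding the exponential and using $\int_0^1(1-y^2)^n\,dy=(1)_n/(3/2)_n$ gives the hypergeometric form. It vanishes as $g\to\infty$, again by the Riemann–Lebesgue lemma.

## Appendix D. Asymptotic states at large fermion mass

Here the chain is infinite, $\eta_j=c_j$, $\omega=-2w\cos k$ and $f=\tau$. The four-fermion Hamiltonian of Ref. [1] satisfies $HJ=Jh$ exactly. We fix the quantum numbers, on which constants may now depend, and take $W=\tau^{-1/2}$ and $T=\tau^{-3/5}$. By Eq. (B1), Eq. (10) holds with error $O(\tau T)=o(\gamma)$.

*Exact mesons —* At momentum $k$, the internal Hamiltonian is

$$
-4w\cos k+h_k,\qquad h_k=-2w\cos k\,\Delta+\tau r,
$$

where $\Delta$ is the lattice Laplacian on $r\ge1$ with a Dirichlet condition at $r=0$. The exact meson energies are $-\tau\nu$, where $\nu$ runs over the zeros of the Bessel function $\nu\mapsto\mathcal J_\nu(4w\cos k/\tau)$ [1].

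The $\ell$-th positive zero of $\mathcal J_\nu$ is $\nu+a_\ell(\nu/2)^{1/3}+O(\nu^{-1/3})$ [20]. The eigenvalues of $h_k$ are therefore $e_\ell=\tau\lambda a_\ell+O(\lambda^{-4})$, with spacings of order $\lambda^{-2}$. We need three properties of the eigenvectors $\varphi_{\ell,k}$, which we extend to normalized odd functions.

1. *Closeness to the Airy states.* The sampled function $\phi_\ell$ solves the eigenvalue equation up to $O(\lambda^{-4})$, because $\|\phi_\ell''''\|_{L^2}=O(\lambda^{-4})$. Dividing by the level spacing gives $\|\varphi_{\ell,k}-\phi_\ell\|=O(\lambda^{-2})$, with a suitable choice of sign.

2. *Smoothness in $k$.* Changing $k$ rescales the kinetic part of $h_k$, which lies between $0$ and $h_k$. The $\ell$-th eigenvalue of $\lambda^2h_k$ is bounded and isolated uniformly in $\tau$. By analytic perturbation theory for forms [21], $\varphi_{\ell,k}$ and $\lambda^2e_\ell$ are analytic near $k_i$, with radius and bounds independent of $\tau$.

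3. *Size.* The eigenvalue equation implies, for real $g$,
$$
\langle g\varphi,(h_k-e_\ell)g\varphi\rangle=2w\cos k\sum_r[g(r+1)-g(r)]^2\varphi(r)\varphi(r+1).
$$
Taking $g=r^n$ on $r\ge1$ gives $\tau\langle |r|^{2n+1}\rangle\le e_\ell\langle r^{2n}\rangle+C\langle r^{2n-2}\rangle$. Hölder's inequality then yields $\langle|r|^N\rangle\le C_N\lambda^N$ for all $N$.

*Exact wavepackets —* Write each factor of $\Phi_{\boldsymbol\ell}(0)$ as a Fourier integral over $k$. Insert a smooth cutoff equal to one near $k_i$, with small $\tau$-independent support, and replace $\phi_{\ell_i}$ by $\varphi_{\ell_i,k}$. Evolving with $h_{\rm free}$ defines $\Phi^{\rm ex}_{\boldsymbol\ell}(t)$.

Properties 1 and 2 and Eq. (B5) give

$$
\|\Phi^{\rm ex}_{\boldsymbol\ell}(t)-\Phi_{\boldsymbol\ell}(t)\|\le C(\lambda^{-2}+W^{-1}+\tau T)=o(\gamma)\qquad(|t|\le T).\tag{D1}
$$

On the support of the cutoff, the group velocity is within $v/8$ of $v_i$. Let $|t|\ge T$. Repeated integration by parts in $k$, allowed by property 2, bounds the norm in the region $|X_i-v_it|>v|t|/4$ by $C_N(W/|t|)^N$.

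Outside that region, the intervals can overlap only if $|r_1|+|r_2|\ge v|t|$. Property 3 bounds this contribution in the same way. Since $|I_1\cap I_2|\le|r_1|$, the Cauchy–Schwarz inequality gives

$$
\int_{|t|>T}dt\,\big\|(h-h_{\rm free})\Phi^{\rm ex}_{\boldsymbol\ell}(t)\big\|=O(\tau^\infty).
$$

This integral bounds the variation of $e^{iHt}J\Phi^{\rm ex}_{\boldsymbol\ell}(t)$ for $|t|>T$ (Cook's argument). Hence the scattering states

$$
|\boldsymbol\ell\rangle_{\rm in/out}=\lim_{t\to\mp\infty}e^{iHt}J\Phi^{\rm ex}_{\boldsymbol\ell}(t)
$$

exist, and they differ by $O(\tau^\infty)$ from their values at $t=\mp T$.

*Cross sections —* Expand $e^{i\chi}$ to first order in Eq. (10), and expand each $x\,u_{\ell_i}$ in the first $N$ Airy states. The neglected part has norm at most $\gamma[\epsilon_N+o(1)]$, where $\epsilon_N\to0$ as $N\to\infty$ by completeness. For the retained states, $\Delta\mathcal E\,T\to0$. Using Eq. (D1) for each of them, we find

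$$
\Big\|\,|\boldsymbol\ell\rangle_{\rm in}-|\boldsymbol\ell\rangle_{\rm out}-i\gamma\sum_{\ell_1',\ell_2'\le N}x_{\ell_1'\ell_1}x_{\ell_2'\ell_2}\,|\boldsymbol\ell'\rangle_{\rm out}\Big\|\le\gamma\,[\epsilon_N+o(1)].
$$

Different outgoing channels are orthogonal. Project on one channel $\boldsymbol\ell'\neq\boldsymbol\ell$, or on the complement of the channel $\boldsymbol\ell$. Letting first $\tau\to0$ and then $N\to\infty$ proves both formulas in Eq. (13) for the asymptotic cross sections.
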